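\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Gl}{\mathbb G_{m,log}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\oM}{\overline M}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}

\begin{document}

\title{Log torsors and the log Picard functor\\ without a rational point}
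\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cX$ be a regular model, over a discrete valuation ring, of a smooth proper variety $X$, and let $\cG$ be a commutative finite flat group scheme. When $X$ is a curve with a rational point, Mehidi identified the sheaf of log $\cG$-torsors over $\cX$ with the sheaf of morphisms from $\cG^D$ to the log Picard functor. We determine exactly when this identification holds, in any dimension and without a rational point: it is necessary and sufficient that $\cG$ be \'etale or that the special fiber be tame. This follows from a criterion valid over any log base.

In a second part, we show that the condition disappears after rigidifying along any closed point, and that the rigidified functor is a separated group scheme. This gives a necessary and sufficient condition for a torsor over $X$, pointed or not, to extend. Finally, we compare this condition with the one given by the N\'eron model of the Picard variety, and we give examples where they differ.
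\end{abstract}

\tableofcontents

\section*{Introduction}

In what follows, $R$ is a discrete valuation ring, $K$ is its fraction field, and its residue field $k$ has characteristic $p>0$. Group schemes are commutative. Let $X$ be a smooth, proper and geometrically connected $K$-variety, let $f:\cX\to\Spec(R)$ be a regular proper flat model of $X$, and let $\cG$ be a finite flat $R$-group scheme with generic fiber $G$. We give $\cX$ the log structure defined by its special fiber. In order to use the Kummer log flat topology, we assume that this log structure is fine; this is automatic for curves and for special fibers with normal crossings. The problem is to describe the log $\cG$-torsors over $\cX$, and so to decide which $G$-torsors over $X$ extend.

For fppf torsors and cohomologically flat morphisms, Raynaud gave such a description in terms of morphisms from the Cartier dual $\cG^D$ to the Picard functor \cite[6.2.1]{Ray70}. Its logarithmic counterpart is a natural map
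\[
\rho_{\cG}:R^1_{klf}f_*\cG\longrightarrow\underline{\Hom}(\cG^D,\Pic^{log}_{\cX/R}).
\]
Mehidi proved that $\rho_\cG$ is an isomorphism when $X$ is a curve with a rational point \cite[Theorem 1.9]{Me1}. She deduced that a pointed torsor extends as soon as the associated morphism from $G^D$ to the Jacobian extends to a morphism from $\cG^D$ to the N\'eron model \cite[Corollary 1.17]{Me1}. She also pointed out the lack of a general representability result for $\Pic^{log}_{\cX/R}$.

Later work has concentrated on nodal curves or on special groups. Using \cite{HMOP}, Mehidi showed that her condition is necessary for semistable pointed curves \cite[Corollary 3.4]{Me2}. Mehidi and Poiret established the isomorphism for log curves over any base, in a form that involves the log Jacobian \cite{MP}. For linearly reductive groups, extension theorems were obtained by Gillibert and Zhao \cite{GZ} and by Mehidi \cite{Me3}.

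We first find the exact range of validity of Mehidi's theorem. Let $F$ be the special fiber of $\cX$, let $D=F_{red}$, and let $d$ be the gcd of the multiplicities of $F$. We say that $F$ is \emph{tame} if $H^0(D,\cO_D)=k$ and $\cO(F/d)|_D$ has order exactly $d$ in $\Pic(D)$. The integer $d$ may be divisible by $p$.

\medskip\noindent\textbf{Theorem \ref{tame}.} \textsl{The map $\rho_\cG$ is an isomorphism of Kummer log flat sheaves if and only if $\cG$ is \'etale or $F$ is tame. In all other cases it is not injective.}

\medskip
A rational point forces $d=1$ and $H^0(D,\cO_D)=k$, so this contains \cite[Theorem 1.9]{Me1}. We deduce it from a statement over an arbitrary base. That statement concerns \emph{admissible} morphisms (Definition \ref{adm}). They include all proper, vertical, saturated and log flat morphisms with geometrically connected fibers, and in particular the log curves of \cite{MP}.

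\medskip\noindent\textbf{Theorem \ref{general}.} \textsl{Let $W\to S$ be a morphism which becomes admissible over a Kummer log flat cover $S'\to S$, and let $\cG$ be a finite flat $S$-group scheme. Then $\rho_\cG$ is an isomorphism if and only if, for each geometric point $s$ of $S'$, either $\cG_s$ is \'etale or $H^0(W_s,\cO)=\kappa(s)$.}

\medskip
In a second part, we give a form of Mehidi's theorem which needs no condition on $F$ or $\cG$. Let $L/K$ be a finite extension in which the integral closure of $R$ is finite over $R$. This is no restriction if $R$ is excellent or $L/K$ is separable. For $x\in X(L)$, let $\Pic^{log}_{\cX,x}$ be the log Picard functor rigidified along $x$.

\medskip\noindent\textbf{Theorem \ref{pointed}.} \textsl{The functor $\Pic^{log}_{\cX,x}$ is a separated $R$-group scheme, locally of finite type, with the N\'eron mapping property. Log $\cG$-torsors over $\cX$ pointed above $x$ are classified by $\Hom(\cG^D,\Pic^{log}_{\cX,x})$, and the same holds over every $R$-scheme.}

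\medskip
For $L=K$, this gives the representability of Mehidi's functor in any dimension. Since every torsor has a point over some finite extension, it also gives an exact extension criterion for torsors which are not pointed (Corollary \ref{criterion}). For curves, the criterion is expressed by the N\'eron model of a generalized Jacobian. The Jacobian itself is not enough:

\medskip\noindent\textbf{Theorem \ref{jacobian}.} \textsl{Let $R$ be complete, $k$ algebraically closed, and $X$ a curve whose Jacobian has N\'eron model $\cJ$. If $\cX$ is cohomologically flat, every morphism $\cG^D\to\cJ$ comes from a log $\cG$-torsor, for every $\cG$. The converse holds when $\cJ$ has semi-abelian reduction.}

\medskip
Several of our tools come from earlier work. Viewing torsors as extensions is the method of \cite{Ray70,Gi2,Me1}. Rigidified Picard functors and their separated quotients are due to Raynaud \cite{Ray70}. Jordan, Ribet and Scholl used them to describe N\'eron models of generalized Jacobians in a cohomologically flat setting \cite{JRS}. Lemma \ref{zariski} is a variant of Zariski's lemma, related to the criteria for cohomological flatness of \cite[\S 7]{Ray70} and \cite{GL}. The order of $\cO(F/d)|_D$ is a classical invariant of multiple fibers; for its role in log good reduction, see \cite{MS}.

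Section \ref{s1} treats an arbitrary base and Section \ref{s2} treats regular models. Section \ref{s3} is about extension of torsors and N\'eron models. Section \ref{s4} contains three examples. One of them shows that \cite[Corollary 1.17]{Me1} fails without a rational point, even if one allows twisting by torsors over $K$.

All log schemes are fine, saturated and locally noetherian, with log structures on the \'etale site. Fiber products are taken among fine and saturated log schemes.

\section{Log torsors and the Picard functor over a log base}\label{s1}

\subsection{Log torsors as extensions}

We write klf for Kummer log flat, and $\oM=M/\cO^\times$. The image in $\oM^{gp}$ of a section $u$ of $M^{gp}$ is denoted $\bar u$. Finite flat group schemes and geometric points carry the inverse image log structure, and geometric points have algebraically closed residue field. We use the following facts.

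\begin{enumerate}[label=(F\arabic*)]
\item The functor $\Gl:T\mapsto\Gamma(T,M_T^{gp})$ is a klf sheaf, and klf $\Gl$-torsors are the same as \'etale $M^{gp}$-torsors \cite[Theorem 3.2 and \S 5]{Kato}.
\item If $\cG$ is finite flat, then $\underline{\Hom}(\cG^D,\Gl)=\cG$ and $\underline{\Ext}^1_{klf}(\cG^D,\Gl)=0$. This follows from \cite[Theorem 4.1]{Gi2} and the unique divisibility of $\Gl/\Gm$ \cite[Lemma 2.3.1]{Gi1}.
\item Let $T$ be affine with a chart, and let $V$ be affine and strict over $T$. Every klf cover of $V$ is refined by a strict fppf cover of $V\times_TT'$, for some finite klf cover $T'\to T$ obtained by extracting roots of the chart \cite[2.16]{Niz}.
\item Base change of a saturated morphism requires neither integralization nor saturation, so it commutes with passing to underlying schemes. If $Q$ is a sharp fine and saturated monoid, a local homomorphism $\N\to Q$ is saturated if and only if the image of $1$ has valuation at most $1$ along each facet of $Q$ \cite[I.4.1]{Tsu}.
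\end{enumerate}

For a morphism $f:W\to S$ of finite type, put $\Pic^{log}_{W/S}=R^1_{klf}f_*\Gl$. This is a sheaf on log schemes over $S$. For a pointed curve, its restriction to strict $S$-schemes is the functor of \cite{Me1}. Let $\cG$ be a finite flat $S$-group scheme and $H=\cG^D$. A $\cG$-torsor $Y$ and a character $\chi$ of $\cG$ give a $\Gl$-torsor $\chi_*Y$. This defines
\[
\rho_\cG:R^1_{klf}f_*\cG\to\underline{\Hom}(H,\Pic^{log}_{W/S}),\qquad Y\mapsto(\chi\mapsto\chi_*Y).
\]

Let $Z\to W$ be a morphism of finite type. A torsor over $W_T$ is \emph{pointed} if it is given a trivialization over $Z_T$. Let $\Pi(T)$ be the group of isomorphism classes of pointed $\Gl$-torsors over $W_T$. The automorphism group of such a torsor is
\[
U(T)=\ker\big(\Gamma(W_T,M^{gp})\to\Gamma(Z_T,M^{gp})\big).
\]
Let $m,p_1,p_2:H^2\to H$ be the sum and the projections. We call $\xi\in\Pi(H_T)$ \emph{additive} if $m^*\xi=p_1^*\xi+p_2^*\xi$.

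\begin{lem}\label{formal}
Assume that the Hochschild complex $U(H_T^\bullet)$, for the trivial action, is exact in degrees $2$ and $3$, and that $U(H_T^2)$ has no nontrivial bimultiplicative element. Then isomorphism classes of pointed $\cG$-torsors over $W_T$ correspond bijectively to additive elements of $\Pi(H_T)$.
\end{lem}

\begin{proof}
By (F2), a pointed $\cG$-torsor is the same as a commutative extension of $H$ by $\Gl$ over $W_T$, with a splitting over $Z_T$. By \cite[VII, 1.1--1.2]{SGA7}, this is a pointed $\Gl$-torsor $\cL$ over $W\times_SH_T$, together with an associative and commutative isomorphism of pointed torsors
\[
\phi:p_1^*\cL\otimes p_2^*\cL\to m^*\cL .
\]
Suppose that the class of $\cL$ is additive. Then the pointed isomorphisms $\phi$ form a principal homogeneous set under $U(H_T^2)$. The failure of associativity is a $3$-cocycle, and modifying $\phi$ modifies it by the corresponding coboundary. So an associative $\phi$ exists. Its commutator is a bimultiplicative element of $U(H_T^2)$, hence is trivial. Two associative choices differ by a $2$-cocycle, which is the coboundary of an automorphism of $\cL$. They therefore define isomorphic pointed extensions.
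\end{proof}

\subsection{Admissible morphisms}

A \emph{standard log point} $t$ is the spectrum of an algebraically closed field, with $\oM_t=\N$.

\begin{defi}\label{adm}
A morphism $f:W\to S$ is \textbf{admissible} if it is saturated, its underlying morphism is proper, flat and surjective with geometrically connected fibers, and:
\begin{enumerate}[label=(\alph*)]
\item $f$ is strict at the generic points of its fibers;
\item for every morphism $t\to S$ from a standard log point, a section of $\oM^{gp}_{W_t}$ which is nonnegative at the generic points of $W_t$ is a section of $\oM_{W_t}$.
\end{enumerate}
\end{defi}

This notion is stable under base change. The strict locus of an admissible morphism is a strict fppf cover of $S$, so $f$ has sections locally on $S$.

\begin{lem}\label{logflat}
A proper, surjective, vertical, saturated and log flat morphism with geometrically connected fibers is admissible.
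\end{lem}

\begin{proof}
An integral log flat morphism is flat \cite[IV.4.3.5]{Ogus}. Let $t\to S$ be a standard log point, with field $\kappa$. By the chart criterion for log flatness, fppf locally on $W_t$ there is a chart $\N\to Q$, $1\mapsto\tau$, such that $W_t\to\Spec(\kappa[Q]/(\tau))$ is flat.

Let $y$ be a geometric point of $W_t$. A facet of $\oM_y$ defines a height one prime of $Q$, and this prime contains $\tau$ by verticality. It therefore cuts out a union of irreducible components of $\Spec(\kappa[Q]/(\tau))$, containing the image of $y$. By flatness, there is a generic point $\eta$ of $W_t$, specializing to $y$, such that $\oM_y\to\oM_\eta\simeq\N$ is the valuation along this facet. By (F4), $\oM_t\to\oM_\eta$ is bijective.

A sharp fine and saturated monoid is defined, inside its group, by the nonnegativity of its facet valuations. This gives (b). Taking $y$ generic, we see that $W_t\to t$ is strict at the generic points. The cokernel of $\oM_S^{gp}\to\oM_W^{gp}$ commutes with base change by (F4), and an integral morphism is strict where this cokernel vanishes. This gives (a).
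\end{proof}

\begin{prop}\label{constant}
Let $f:W\to S$ be admissible, let $s$ be a geometric point of $S$, and let $u\in\Gamma(W_s,M^{gp})$. Then $\bar u$ comes from $\oM_s^{gp}$.
\end{prop}

\begin{proof}
Put $P=\oM_s$. By (a), after multiplying $u$ by an element of $M_s^{gp}$, we may assume that $\bar u$ vanishes at some generic point. We show that then $\bar u=0$.

A local homomorphism $\varphi:P\to\N$ defines a standard log point $t\to s$ with the same field, and $W_t$ has the same underlying scheme as $W_s$. Let $\tau\in M_t$ lift $1\in\N$, and let $a$ be the least value of $\bar u$ at the generic points of $W_t$. By (b), $u\tau^{-a}$ is a section of $M_{W_t}$. Its image in $\cO_{W_t}$ is invertible at one point. It is therefore invertible everywhere, since $W_t$ is proper and connected. So $\bar u$ is constant on $W_t$, and hence zero there.

Now let $y$ be a geometric point of $W_s$ and $Q=\oM_{W_s,y}$. Since $P\to Q$ is local and saturated, it is injective, and $\oM^{gp}_{W_t,y}=Q^{gp}\oplus_{P^{gp}}\Z$. Thus $\bar u_y$ lies in $\ker(\varphi^{gp})\subset P^{gp}$. As $\varphi$ varies, these kernels have zero intersection.
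\end{proof}

\subsection{The isomorphism criterion}

\begin{thm}\label{general}
Let $f:W\to S$ be a morphism of finite type which becomes admissible over a klf cover $S'\to S$. Let $\cG$ be a finite flat $S$-group scheme. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\rho_\cG$ is an isomorphism;
\item $\rho_\cG$ is injective;
\item for every geometric point $s$ of $S'$, either $\cG_s$ is \'etale or $H^0(W_s,\cO)=\kappa(s)$.
\end{enumerate}
\end{thm}

\begin{proof}
The first two assertions are local, so we may assume $S=S'$. Clearly (i) implies (ii).

\smallskip
\emph{(ii) implies (iii).} Suppose that (iii) fails at $s$, with field $\kappa$. The local artinian algebra $B=H^0(W_s,\cO)$ then has a quotient $\kappa[\epsilon]$, with $\epsilon^2=0$. Choose an exact sequence $0\to\cG_s\to A\to A'\to0$ with $A$ and $A'$ smooth and affine; one may take for $A$ the Weil restriction of $\Gm$ from $H_s$. The map $\Lie A\to\Lie A'$ has the nonzero kernel $\Lie\cG_s$, and the two spaces have the same dimension. Choose $v\in\Lie A'\subset A'(\kappa[\epsilon])$ outside the image, and lift it to $b\in A'(B)$ by smoothness.

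Let $Y$ be the pull-back of the $\cG_s$-torsor $A\to A'$ along $W_s\to\Spec(B)\to A'$. The associated $\Gl$-torsor over $W_s\times H_s$ comes from a line bundle over the finite scheme $\Spec(B)\times H_s$. It is trivial, so $\rho_\cG(Y)=0$.

Suppose that $Y$ becomes trivial over a klf cover of $s$, and let $\Omega$ be the field of a geometric point of this cover. By (F4), the morphism of schemes $W_s\otimes\Omega\to A'$ lifts to $A$. Since $A$ is affine, $b$ lifts to $A(B\otimes\Omega)$. Hence $v$ lifts to $A(\Omega[\epsilon])=A(\Omega)\times(\Lie A\otimes\Omega)$, which is a contradiction. So $\rho_\cG$ is not injective.

\smallskip
\emph{(iii) implies (i).} We may assume that $f$ has a section $\sigma$, and we point torsors along $\sigma$. Every torsor over $W_T$ can be pointed locally on $T$, and any two pointings are isomorphic. So $\Pic^{log}_{W/S}$ is the sheaf associated with $\Pi$, and $R^1_{klf}f_*\cG$ is the sheaf associated with the classes of pointed $\cG$-torsors.

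By Proposition \ref{constant}, an element of $U(T)$ is a unit. Thus, for affine $T$,
\[
U(T)=1+I(T),\qquad I(T)=\ker\big(\sigma^*:H^0(W_T,\cO)\to\cO(T)\big).
\]
The fibers being proper and connected, elements of $I(T)$ vanish at every point of $W_T$. Since $H^0(W_T,\cO)$ is noetherian, $I(T)$ is nilpotent.

By (iii), $S$ is covered by the open set over which the fibers have $h^0(\cO)=1$ and the open set over which $\cG$ is \'etale. Over the first, $f_*\cO=\cO$ universally, so $U$ is trivial. Then $\Pi$ is already a sheaf, and Lemma \ref{formal} gives (i).

Over the second, we may assume that $H$ is diagonalizable. Let $T$ be affine with a chart, and put $I=I(T)$. On strict flat affine $T$-schemes, $U$ has a finite filtration whose quotients are the quasi-coherent modules $I^j/I^{j+1}$. This has two consequences.

First, $U(H_T^\bullet)$ is exact in positive degrees, because diagonalizable groups have no higher cohomology with quasi-coherent coefficients \cite[I, 5.3.3]{SGA3}. Exactness in degree $1$, over the base $H_T$, excludes nontrivial bimultiplicative elements. So Lemma \ref{formal} applies.

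Second, the \v Cech complex of $U$ for a strict fppf morphism of affine log schemes is exact in positive degrees. Let $V$ be affine and strict over $T$. If two elements of $\Pi(V)$ agree in $\Pic^{log}_{W/S}(V)$, then by (F3) they agree strict fppf locally on $V$, after a klf cover of $T$. They are then equal, because $\check H^1(U)$ vanishes. Likewise, after a klf cover of $T$, an element of $\Pic^{log}_{W/S}(V)$ is represented by a pointed torsor over a strict affine fppf cover $V'\to V$. After a further klf cover of $T$, its two pull-backs to $V'\times_VV'$ are isomorphic, by what we have just shown. It then descends to $V$, because $\check H^2(U)$ vanishes.

So $\Pi(V)\to\Pic^{log}_{W/S}(V)$ is injective and surjective locally on $T$. Taking $V=H_T$ and $V=H_T^2$, we see that the additive elements of $\Pi(H_T)$ form a presheaf whose associated sheaf is $\underline{\Hom}(H,\Pic^{log}_{W/S})$. Together with Lemma \ref{formal}, this proves (i).
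\end{proof}

\begin{cor}
Let $W\to S$ be proper, surjective, vertical, saturated and log smooth, with geometrically connected fibers of any dimension. Then $\rho_\cG$ is an isomorphism for every finite flat $\cG$.
\end{cor}

\begin{proof}
The geometric fibers are reduced \cite[II.4.2]{Tsu}. Apply Lemma \ref{logflat} and Theorem \ref{general}.
\end{proof}

\section{Log torsors over regular models}\label{s2}

From now on, $S=\Spec(R)$, $\pi$ is a uniformizer, and $f:\cX\to S$ is as in the introduction. We write $F=\sum m_iD_i$, $D=\sum D_i$ and $d=\gcd(m_i)$. The scheme $D$ is geometrically connected.

The log structure is $M=\cO_\cX\cap j_*\cO_X^\times$, where $j:X\to\cX$ is the inclusion. Strictly local regular rings are factorial, so
\begin{equation}\label{divisorial}
M^{gp}=j_*\Gm,\qquad R^1j_*\Gm=0,\qquad \oM^{gp}=\nu_*\Z ,
\end{equation}
where $\nu:\widetilde D\to\cX$ is the normalization of $D$. Our assumption that $M$ is fine means that equations of the branches of $D$ at a geometric point form a chart in an \'etale neighborhood. This always holds for curves, since the branches are then regular and disjoint in a punctured neighborhood. Note that $f$ need not be log flat.

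\subsection{Vertical divisors}

For a divisor $V=\sum v_iD_i$, let $D_V$ be the sum of the components $D_i$ for which $v_i/m_i$ is maximal.

\begin{lem}\label{zariski}
If $\cO(V)|_{D_V}$ has a nonzero section $\sigma$, then $V$ is a rational multiple of $F$, and $\sigma$ vanishes nowhere on $D_V=D$.
\end{lem}

\begin{proof}
Let $c=\max v_i/m_i$, and choose $N>0$ with $Nc\in\Z$. The divisor $B=N(cF-V)$ is effective. Its support is the union of the components not contained in $D_V$. Let $1_B$ be its canonical section. Since $NV+B$ is principal, $\sigma^N1_B$ is a nonzero function on the reduced proper scheme $D_V$. It is therefore invertible on some connected component $\Gamma$ of $D_V$. Then $\Gamma$ does not meet $B$, so it is open and closed in $D$. Hence $\Gamma=D$, $B=0$, and $\sigma$ vanishes nowhere.
\end{proof}

\subsection{The tameness criterion}

\begin{thm}\label{tame}
Let $\cG$ be a finite flat $R$-group scheme. The map
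\[
\rho_\cG:R^1_{klf}f_*\cG\to\underline{\Hom}(\cG^D,\Pic^{log}_{\cX/R})
\]
is an isomorphism if $\cG$ is \'etale or $F$ is tame. Otherwise it is not injective.
\end{thm}

\begin{proof}
Let $n$ be a common multiple of the $m_i$. Put $S_n=\Spec(R[\tau]/(\tau^n-\pi))$, which is a klf cover of $S$, and $\cX_n=\cX\times_SS_n$.

Near a geometric point of $D$, write $\pi=u\prod_{l=1}^rs_l^{e_l}$, where $u$ is a unit and the $s_l$ define the branches. The elements $s_l$ and $u$ give a chart $\N^r\times\Z$, in which $\pi$ is the primitive vector $(e,1)$. The corresponding chart of $\cX_n$ is
\[
\Big\{v\in\Z^{r+1}+\Z\cdot\tfrac1n(e,1)\ :\ v_1,\dots,v_r\ge0\Big\}.
\]
It is the disjoint union of the translates of $\N^r\times\Z$ by the vectors $\frac an(e,1)-(\lfloor ae/n\rfloor,0)$, for $0\le a<n$. Hence $\cX_n\to\cX$ is finite flat, with algebra
\begin{equation}\label{algebra}
\bigoplus_{a=0}^{n-1}\cO_\cX(\lfloor aF/n\rfloor)\,\tau^a .
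\end{equation}

We claim that $\cX_n\to S_n$ is admissible. It is proper and flat, and its fibers are geometrically connected by Zariski's theorem. Above the point considered, the characteristic monoid is $\{v\in\Z^r+\Z e/n: v\ge0\}$. Since $e_l$ divides $n$, its facet valuations are $v\mapsto nv_l/e_l$. They all take the value $1$ on $\tau$. So the morphism is saturated by (F4), and the case $r=1$ gives (a).

Condition (b) is clear over the generic point of $S_n$. A standard log point $t$ over the closed point lifts to a strict morphism $t\to S_{n'}$, for some multiple $n'$ of $n$. So we may assume that $t\to S_n$ is strict. Let $y$ be a geometric point of $\cX_t$. By flatness, the generic point of the $l$-th branch lifts to a generic point of $\cX_t$ specializing to $y$. The generization map is the $l$-th facet valuation. This gives (b), and the claim.

By \eqref{algebra}, the structure sheaf of the special fiber of $\cX_n$ is the direct sum of the sheaves
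\[
\cO(\lfloor aF/n\rfloor)/\cO(\lfloor(a-1)F/n\rfloor),\qquad 0\le a<n .
\]
Put $V=\lfloor aF/n\rfloor$. The $a$-th summand is the restriction of $\cO(V)$ to the sum of the $D_i$ with $am_i/n\in\Z$. This sum is either empty or equal to $D_V$. By Lemma \ref{zariski}, the summand has a nonzero section if and only if $aF/n$ is integral and $\cO(aF/n)|_D$ is trivial. If $\delta$ denotes the order of $\cO(F/d)|_D$, we get
\[
h^0(\cX_{n,k},\cO)=\frac d\delta\,h^0(D,\cO_D).
\]
This equals $1$ exactly when $F$ is tame. The generic fiber has only constant functions, so Theorem \ref{general} concludes.
\end{proof}

\subsection{Rigidification along a closed point}

Let $L/K$ be a finite extension such that the normalization $Z$ of $S$ in $L$ is finite over $S$. Give $Z$ the log structure defined by its special fiber. A point $x\in X(L)$ extends to a morphism of log schemes $x:Z\to\cX$, and we point torsors along it. From now on, $R$-schemes $T$ carry the inverse image log structure.

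We recall the following from \cite[7.7.6]{EGA}. For a line bundle $\cL$ on $\cX_T$, there is a map of coherent $\cO_T$-modules $\mathcal Q_Z\to\mathcal Q$ whose transpose, on every $T$-scheme $T'$, is the restriction map
\begin{equation}\label{Q}
H^0(\cX_{T'},\cL)\to H^0(Z_{T'},x^*\cL).
\end{equation}
If \eqref{Q} is injective on the fiber at a point of $T$, then $\mathcal Q_Z\to\mathcal Q$ is surjective near that point, by Nakayama's lemma.

\begin{lem}\label{rigid}
For every $R$-scheme $T$, the maps
\[
\Gamma(\cX_T,\cO)\to\Gamma(Z_T,\cO),\qquad\Gamma(\cX_T,M^{gp})\to\Gamma(Z_T,M^{gp})
\]
are injective.
\end{lem}

\begin{proof}
For the first map, it suffices by the above to treat $T=\Spec(k)$. Let $a\in H^0(F,\cO_F)$ be nonzero. Let $w_i\le m_i$ be its order at the generic point of $D_i$, with $w_i=m_i$ if $a$ is zero there. Since $F$ has no embedded points, $c=\min w_i/m_i$ is less than $1$.

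Put $V=-\lceil cF\rceil$. Then $D_V$ is the sum of the $D_i$ with $cm_i\in\Z$, so $\lceil cF\rceil+D_V\le F$. The local lifts $\tilde a\in\cO_\cX$ of $a$ are sections of $\cO(V)$. By this inequality they glue to a section of $\cO(V)|_{D_V}$, which is nonzero by the choice of $c$. By Lemma \ref{zariski}, $V=-cF$, and $\tilde a$ is a local equation of $cF$. At a closed point of $Z$, with valuation $w$, we obtain
\[
w(x^*\tilde a)=c\,w(\pi)<w(\pi).
\]
So $x^*a\neq0$.

For the second map, we may assume that $R$ is strictly henselian. Let $u$ be in the kernel, and let $t$ be a geometric point of $T_k$. By \eqref{divisorial}, the restriction of $\bar u$ to $\cX_t$ is given by a vertical divisor $V$. The line bundle $\cO(V)$ is trivial on $\cX_t$, because $\bar u$ lifts to $M^{gp}$. Hence $H^0(D_V,\cO(V))\ne0$, and $V$ is a rational multiple of $F$ by Lemma \ref{zariski}. As $x^*V=0$, we get $V=0$. So $u$ is a unit, and $u=1$ by the first part.
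\end{proof}

\begin{defi}
We let $\Pic^{log}_{\cX,x}(T)$, resp.\ $\Pic_{\cX,x}(T)$, be the group of isomorphism classes of $\Gl$-torsors, resp.\ line bundles, over $\cX_T$ with a trivialization over $Z_T$. Their common generic fiber is denoted $\Pic_{X,x}$.
\end{defi}

These objects have no nontrivial automorphisms by Lemma \ref{rigid}, so both functors are fppf sheaves.

\begin{thm}\label{pointed}
\begin{enumerate}[label=(\arabic*)]
\item For every $R$-scheme $T$ and every finite flat $T$-group scheme $\cG$, the group of classes of pointed log $\cG$-torsors over $\cX_T$ is canonically isomorphic to $\Hom_T(\cG^D,\Pic^{log}_{\cX,x}\times_ST)$.
\item For every smooth $R$-scheme $T$, we have $\Pic^{log}_{\cX,x}(T)=\Pic_{X,x}(T_K)$.
\item The functor $\Pic^{log}_{\cX,x}$ is a separated group scheme, locally of finite type over $R$. For $\kappa\in\{K,k\}$, there is an exact sequence
\begin{equation}\label{lie}
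0\to H^0(\cX_\kappa,\cO)\to H^0(Z_\kappa,\cO)\to\Lie(\Pic^{log}_{\cX,x}\otimes\kappa)\to H^1(\cX_\kappa,\cO)\to0 .
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Assertion (1) follows from Lemmas \ref{formal} and \ref{rigid}.

If $T$ is smooth, then $\cX_T$ and $Z_T$ are regular, and their log structures are defined by their special fibers. By (F1) and \eqref{divisorial}, restriction is an equivalence from $\Gl$-torsors on either scheme to line bundles on its generic fiber. This proves (2).

We prove (3) in three steps. The last one is Raynaud's construction of the largest separated quotient \cite[\S 3.3]{Ray70}.

\smallskip
\emph{Step 1: $\Pic_{\cX,x}$ is an algebraic space locally of finite type, and its unit section is an immersion.} The Picard stack of $\cX/S$ is algebraic and locally of finite type \cite[Tag 0D04]{St}. Trivializations along $Z$ form a torsor over it under the Weil restriction of $\Gm$ from $Z$. The total space has trivial automorphism groups, so it is an algebraic space.

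Let $(\cL,\alpha)$ be a pointed line bundle over $\cX_T$. By Lemma \ref{rigid}, the open set of $T$ on which $\mathcal Q_Z\to\mathcal Q$ is surjective contains every point over which $\cL$ is trivial. On this open set, the condition that $\alpha$ extends to a section of $\cL$ defines a closed subscheme, and the extension is unique. The condition that the extension generates $\cL$ is open, by properness. So the triviality of $(\cL,\alpha)$ is represented by a subscheme of $T$.

\smallskip
\emph{Step 2: a presentation of $\Pic^{log}_{\cX,x}$.} Let $\Lambda$ and $\Lambda_Z$ be the direct images on $S$ of $\oM^{gp}_\cX$ and $\oM^{gp}_Z$. We view them as \'etale group algebraic spaces, with trivial generic fiber. Their formation commutes with base change, by proper base change for sheaves of sets \cite[XII, 5.1]{SGA4}.

We also have $R^1f_{T*}\oM^{gp}=0$ on the \'etale site of any $T$. Indeed, let $T$ be strictly local. The closed fiber of $\widetilde D_T$ is geometrically unibranch, so every $\Z$-torsor over it is trivial \cite[IX, 3.6]{SGA4}. By the same base change theorem, every $\Z$-torsor over $\widetilde D_T$ is trivial. Consequently, every $M^{gp}$-torsor over $\cX_T$ comes from a line bundle, \'etale locally on $T$.

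Let $\widetilde P(T)$ classify line bundles over $\cX_T$ together with a trivialization over $Z_T$ of the induced $M^{gp}$-torsor. We have exact sequences of \'etale sheaves
\[
0\to\Pic_{\cX,x}\to\widetilde P\to\Lambda_Z\to0,\qquad
0\to\Lambda\to\widetilde P\to\Pic^{log}_{\cX,x}\to0 .
\]
Both use the fact that a line bundle whose induced $M^{gp}$-torsor is trivialized is the same as a section of $\oM^{gp}$. The first sequence is exact on the right because $Z$ is finite over $S$. The second is exact on the left by Lemma \ref{rigid}, and on the right by the previous paragraph.

By the first sequence, $\widetilde P$ is an algebraic space locally of finite type, and $\Pic_{\cX,x}$ is an open subgroup of it. In particular, the unit section of $\widetilde P$ is an immersion.

\smallskip
\emph{Step 3: $\Lambda$ is closed in $\widetilde P$.} We may assume that $R$ is strictly henselian. Let $E$ be the schematic closure of the generic unit section in $\widetilde P$. It is a flat subgroup with trivial generic fiber, so it is locally quasi-finite. The closed point of its unit section therefore has an \'etale neighborhood $E'$ which is local, finite and flat over $R$. The subscheme $E'\times_ES$ of $E'$ contains the closed point and the generic fiber, so it equals $E'$. Hence the unit section of $E$ is an open immersion, and $E$ is \'etale.

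Since $\Lambda$ is flat, it maps into $E$. An element of $E(R)$ is an element of $\widetilde P(R)$ which is generically trivial. By (2), it maps to zero in $\Pic^{log}_{\cX,x}(R)$, so it lies in $\Lambda(R)$. Thus $\Lambda\to E$ is bijective on both geometric stalks, and $\Lambda=E$.

It follows that $\Pic^{log}_{\cX,x}=\widetilde P/\Lambda$ is a separated group algebraic space, locally of finite type. Over a discrete valuation ring, such a space is a scheme \cite[Th\'eor\`eme 4.B]{An}. Finally, $\Pic_{\cX,x}\to\Pic^{log}_{\cX,x}$ is \'etale, and \eqref{lie} is the usual description of the first-order deformations of the trivial pointed line bundle.
\end{proof}

\begin{rema}
If $L=K$, then $F$ is tame. The proofs of Theorems \ref{general} and \ref{tame} show that pointed $\Gl$-torsors then have no nontrivial automorphisms over any log base. So $\Pic^{log}_{\cX,x}$ is the restriction of $\Pic^{log}_{\cX/R}$ to $R$-schemes, and this restriction is representable.
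\end{rema}

\section{Extension of torsors and N\'eron models}\label{s3}

N\'eron models are only required to be locally of finite type \cite[\S 10.1]{BLR}. The group $\Pic_{X,x}$ is an extension of $\Pic_{X/K}$ by $(\operatorname{Res}_{L/K}\Gm)/\Gm$, which is smooth and connected of dimension $[L:K]-1$. If $X$ is a curve, we write $J_x$ for the identity component of $\Pic_{X,x}$. When $L$ is the residue field of $x$, this is the generalized Jacobian with modulus $x$.

\subsection{The extension criterion}

Let $Y\to X$ be an fppf $G$-torsor. Choose $y\in Y(L)$, with $L$ as above, and let $x$ be its image in $X$. Such a point always exists if $R$ is excellent or $G$ is \'etale. By Theorem \ref{pointed}, the pair $(Y,y)$ defines a morphism $h_{Y,y}:G^D\to\Pic_{X,x}$. It lifts the usual morphism $h_Y:G^D\to\Pic_{X/K}$.

\begin{cor}\label{criterion}
Let $\cG$ be a finite flat model of $G$.
\begin{enumerate}[label=(\arabic*)]
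\item The torsor $Y$ extends to a log $\cG$-torsor over $\cX$ if and only if $h_{Y,y}$ extends to a morphism $\cG^D\to\Pic^{log}_{\cX,x}$.
\item If $\Pic_{X/K}$ is smooth and $H^2(\cX,\cO)$ is torsion-free, then $\Pic_{X,x}$ has a N\'eron model, and it can replace $\Pic^{log}_{\cX,x}$ in (1).
\item If $X$ is a curve, then $Y$ extends if and only if $h_{Y,y}$ extends to a morphism from $\cG^D$ to the N\'eron model $\cJ_x$ of $J_x$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The map $H^1_{klf}(Z,\cG)\to H^1_{fppf}(L,G)$ is injective \cite[Proposition 3.6]{Gi2}, and $\cG(Z)=G(L)$. So, for any extension of $Y$, the point $y$ extends to a trivialization over $Z$. Now apply Theorem \ref{pointed}(1) over $R$ and over $K$.

(2) Let $\mathcal N$ be the schematic closure of $\Pic_{X,x}$ in $\Pic^{log}_{\cX,x}$. Since $H^2(\cX,\cO)$ is torsion-free, $h^1(\cO)-h^0(\cO)$ takes the same value on the two fibers of $\cX$. By \eqref{lie}, the smoothness of $\mathcal N_K$ and the flatness of $\mathcal N$, we get
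\[
\dim\Lie\mathcal N_k\le\dim\Lie\mathcal N_K=\dim\mathcal N_K=\dim\mathcal N_k .
\]
So $\mathcal N$ is smooth. Every morphism from a flat $R$-scheme to $\Pic^{log}_{\cX,x}$ factors through $\mathcal N$. This applies to $\cG^D$, and also to smooth schemes, so $\mathcal N$ is the N\'eron model by Theorem \ref{pointed}(2).

(3) The hypotheses of (2) hold. The morphism $h_{Y,y}$ lands in $J_x$, since $\Pic_{X,x}/J_x=\Z$. The closure of $J_x$ in the regular scheme $\mathcal N$ is open and closed, so it is $\cJ_x$.
\end{proof}

\subsection{The criterion given by the Jacobian}

In this subsection, $R$ is complete, $k$ is algebraically closed, and $\cX=\cC$ is a regular model of a curve $C$. Let $J$ be the Jacobian of $C$ and $\cJ$ its N\'eron model. The projection $J_x\to J$ extends to $q:\cJ_x\to\cJ$. So, by Corollary \ref{criterion}, $Y\mapsto h_Y$ defines a map
\[
\theta_\cG:H^1_{klf}(\cC,\cG)\to\Hom(\cG^D,\cJ).
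\]
The morphism $h_Y$ determines $Y$ only up to a torsor coming from $K$. The analogue of \cite[Corollary 1.17]{Me1} without a rational point is therefore the surjectivity of $\theta_\cG$.

\begin{thm}\label{jacobian}
If $\cC$ is cohomologically flat, that is, if $H^0(\cC_k,\cO)=k$, then $\theta_\cG$ is surjective for every finite flat $\cG$. Conversely, if $J$ has semi-abelian reduction and every $\theta_\cG$ is surjective, then $\cC$ is cohomologically flat.
\end{thm}

\begin{proof}
Assume that $\cC$ is cohomologically flat, and let $P'\subset\Pic_{\cC/R}$ be the part of total degree zero. By Raynaud's theorem, $P'$ is an algebraic space and $\cJ=P'/E$, where $E$ is \'etale and $E(R)$ consists of the classes of vertical divisors (\cite[\S 8]{Ray70}, \cite[\S 9.5, Theorem 4]{BLR}).

Let $H=\cG^D$ and let $h:H\to\cJ$ be a morphism. Let $A=H/H^0$, a constant group. Choose an exact sequence $0\to A_1\to A_0\to A\to0$ with $A_0$ free of finite rank, and put $H_0=H\times_AA_0$. This is a disjoint union of finite local $R$-schemes, and $H_0(k)=A_0$. Lift $A_0\to\cJ(k)$ to a homomorphism $A_0\to P'(k)$. Since $P'\to\cJ$ is \'etale, this lift extends uniquely to a morphism $h_0:H_0\to P'$ above $h$. By uniqueness, $h_0$ is a homomorphism.

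For a flat $R$-scheme $T$, consider the extensions of $H_0$ by $\Gm$ over $\cC_T$ whose underlying line bundle has class $h_0$. If $\cC_T\to T$ has a section as a morphism of schemes, we get one by rigidifying along the section. Two of them differ by an extension over $T$. That extension is fppf locally split, because $H_0$ is locally $H^0\times A_0$. So these extensions form an fppf gerbe over $R$, banded by $\underline{\Hom}(H_0,\Gm)$. The band is an extension of a finite flat group by a torus. Its $H^2$ vanishes, since $R$ is strictly henselian and finite flat groups have two-term smooth resolutions. Hence such an extension exists over $\cC$.

Push it out along $\Gm\to\Gl$. The result splits over the subgroup $A_1\subset H_0$. Indeed, $A_1$ is free, $h_0(A_1)\subset E(R)$, and vertical divisors induce trivial $\Gl$-torsors. Dividing by a splitting gives an extension of $H$ by $\Gl$. By (F2), this is a log $\cG$-torsor, and its image under $\theta_\cG$ is $h$.

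\smallskip
Conversely, assume that $J$ has semi-abelian reduction. Then $\cJ[p]$ is quasi-finite and flat \cite[\S 7.3, Lemma 2]{BLR}. Its connected component $H$ through the unit section is a finite flat group, and $\Lie H_k=\Lie\cJ_k$. Suppose that the inclusion $H\to\cJ$ comes from a log torsor. By Corollary \ref{criterion}, it factors through $q:\cJ_x\to\cJ$ for some $x\in C(L)$. So $\Lie(q_k)$ is surjective and $q$ is smooth. Its kernel $\mathcal T$ is then smooth, of relative dimension $[L:K]-1$.

Consider the universal $\Gl$-torsor over $\cC_{\mathcal T}$. Its generic fiber has trivial class in $J(\mathcal T_K)$, so it comes from a line bundle on $\mathcal T_K$. This line bundle extends to the regular scheme $\mathcal T$. By \eqref{divisorial}, the universal torsor is therefore trivial above a neighborhood of the unit section of $\mathcal T$.

A vector of $\Lie\mathcal T_k$ thus gives a deformation of the trivial line bundle over $\cC_{k[\epsilon]}$ whose induced $\Gl$-torsor is trivial. Such a line bundle comes from a section of $\oM^{gp}$. It is therefore pulled back from $\cC_k$, and so it is trivial. Hence $\Lie\mathcal T_k$ maps to zero in $H^1(\cC_k,\cO)$, and \eqref{lie} gives
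\[
[L:K]-1\le[L:K]-h^0(\cC_k,\cO).
\]
So $h^0(\cC_k,\cO)=1$.
\end{proof}

\section{Three examples}\label{s4}

In this section, $k$ is algebraically closed.

\subsection{A curve for which the Jacobian criterion is not sufficient}

Let $R$ be complete. Let $\cE$ be an elliptic curve over $R$ with a section $e$ of order $p$ whose reduction is nonzero, for instance the base change of a canonical lift. Let $K'/K$ be cyclic of degree $p$, with group $\Gamma$ and ring of integers $R'$. Let a generator of $\Gamma$ act on $\cE\times_R\Spec(R')$ by translation by $e$ on the first factor and naturally on the second. This action is free. So the quotient $\cC$ is a regular model of a curve $C$ of genus one, and $\cJ=\cE$.

Here $D=\cE_k/\langle e\rangle$ and $F=pD$. A uniformizer of $R'$ is $\Gamma$-invariant modulo its square, so $\cO(D)|_D$ is trivial. By Theorem \ref{tame}, $\rho_\cG$ is an isomorphism only when $\cG$ is \'etale.

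Now take $\cG=\Z/p\Z$. Log $\cG$-torsors over $\cC$ are \'etale torsors. Indeed, the obstruction is given by morphisms $\mu_n\to\Z/p\Z$ along the special fiber \cite[Theorem 4.1]{Kato}, and these vanish. As $D$ is an ordinary elliptic curve,
\[
H^1_{klf}(\cC,\Z/p\Z)=H^1_{\text{\'et}}(D,\Z/p\Z)\simeq\Z/p\Z .
\]
This group is generated by $\cE_{R'}\to\cC$, whose generic fiber $C_{K'}\to C$ comes from $K$. So $\theta_\cG=0$.

On the other hand, $\mu_p=\cE[p]^0$ is a subgroup of $\cJ$. Since $H^2(K,\Z/p\Z)=0$, there are $\Z/p\Z$-torsors $Y\to C$ for which $h_Y$ is the inclusion $\mu_p\subset J$. For each of them $h_Y$ extends to the N\'eron model, but none of them extends to a log $\Z/p\Z$-torsor.

\subsection{Dependence of the isomorphism on the model}

Let $p\geq5$. The smooth locus of a cuspidal plane cubic over $k$ is the group $\mathbb G_a$, with the flex as origin. Blow up the plane at nine distinct points of this group whose sum is nonzero, and let $D$ be the strict transform of the cubic. Then $\cO(D)|_D$ has degree $0$ and order $p$.

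The sequences $0\to\cO((a-1)D)\to\cO(aD)\to\cO(aD)|_D\to0$ show that $h^0(\cO(aD))=1$ and $h^1(\cO(aD))=0$ for $0\le a<p$. For $a=p$, they show that $|pD|$ is a pencil without base points. This is a Halphen pencil of curves of genus one, and its generic fiber is smooth because $p\ge5$. Localizing at the fiber $pD$ gives a regular model with a tame special fiber. For this model, every $\rho_\cG$ is an isomorphism, although all closed points of the curve have degree divisible by $p$.

Three blow-ups above the cusp give a model with normal crossings and multiplicities $p,2p,3p,6p$. Its reduced fiber is a tree of projective lines, on which the torsion line bundle $\cO(F/p)$ is trivial. For this second model of the same curve, $\rho_\cG$ is an isomorphism only when $\cG$ is \'etale.

\subsection{A threefold for which the N\'eron criterion is not necessary}

We use a quotient construction due to Serre and Raynaud \cite[\S 4.2]{Ray79}. Let $R$ be complete of characteristic zero, containing a primitive $p$-th root of unity $\zeta$. Let $\cE$ be an elliptic curve over $R$ with ordinary reduction, and put $\cE'=\cE/\mu_p$. Let $\Gamma=\Z/p\Z$ act on $\cE$ by translation by $\zeta\in\mu_p(R)$. By \emph{loc.\ cit.}, there is a smooth complete intersection $\mathcal W$ of relative dimension $2$ over $R$ with a free action of $\Gamma$. Then $\cX=(\cE\times\mathcal W)/\Gamma$ is smooth and projective. The \'etale $\Gamma$-torsor $\cE\times\mathcal W\to\cX$ is pointed above a section, by Hensel's lemma. Let $Y\to X$ be its generic fiber.

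The variety $X$ is a bundle over $\cE'_K$ with fiber $\mathcal W_K$, and $H^1(\mathcal W_K,\cO)=0$. So $\Pic^0_{X/K}$ is the dual of $\cE'_K$, and its N\'eron model is $\cE'^\vee$. The torsor $Y$ is the pull-back of $\cE_K\to\cE'_K$. Hence $h_Y$ identifies $\mu_{p,K}$ with the generic fiber of
\[
\ker(\cE'^\vee\to\cE^\vee)=\mu_p^D=\Z/p\Z .
\]
There is no nonzero morphism $\mu_p\to\Z/p\Z$ over $R$. So $h_Y$ does not extend to a morphism from $\Gamma^D$ to the N\'eron model, although $Y$ extends to a $\Gamma$-torsor. The hypothesis on $H^2(\cX,\cO)$ in Corollary \ref{criterion}(2) therefore cannot be dropped.

\end{document}
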